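\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,sectsty,palatino}
\usepackage[all]{xy}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\def\hat{\widehat}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
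\newtheorem{fct}[thm]{Fact}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\sectionfont{\centering\normalfont\scshape\normalsize}
\subsectionfont{\bfseries\normalsize}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\large\scshape
A direct comparison of global rigid inner forms and isocrystals
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Over any global field we classify the morphisms from the rigid gerbe to the Kottwitz gerbe, and we determine the sets of places on which such a morphism can agree with the local comparison maps. Over a number field we show, within the usual conjectural framework, that the isocrystal multiplicity formula for groups that have connected center and satisfy the Hasse principle is equivalent to the rigid multiplicity formula for all connected reductive groups.
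\end{abstract}

\section{Introduction}

Two families of gerbes are used to normalize the refined Langlands conjectures for a connected reductive group $G$ that is not quasi-split. The gerbes $\E^\iso$ of Kottwitz \cite{KotBG} lead to the \emph{isocrystal version}. Locally it asks that the center of $G$ be connected, and globally it also asks that $G$ satisfy the Hasse principle. The gerbes $\E^\rig$ of Kaletha \cite{KalRI,KalGRI}, extended to function fields by Dillery \cite{DilLoc,DilGlob}, lead to the \emph{rigid version}, which needs neither hypothesis.

The local relationship between the two is given by two results of \cite{KalRIBG}, carried over to positive characteristic in \cite{DilIso}. First, there is a morphism of gerbes $c_v:\E^\rig_v\to\E^\iso_v$. Second, granting a functoriality property, the isocrystal version for groups with connected center is equivalent to the rigid version for all groups.

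Less is known globally. For a number field, Kaletha and Ta\"ibi \cite{KT} construct a third gerbe and morphisms $\E^\iso\to\E^{\mathrm{mid}}\leftarrow\E^\rig$, and use them to compare cohomology. They show that the two multiplicity formulas coincide when $G$ has connected center and satisfies the Hasse principle. They also obtain a non-canonical map between the bands of $\E^\rig$ and $\E^\iso$ \cite[\S3.4]{KT}, with no control of its localizations, and they expect that there is no natural one. More recently, over function fields, Dillery \cite{DilMod} has worked with the product of the two gerbes in place of a comparison map. He points out that no multiplicity formula in terms of Kottwitz's set $B(F,G)$ is known when the Hasse principle fails, even if the center is connected. In this paper we establish the global counterparts of both local results.

Let $F$ be a global field of any characteristic, with absolute Galois group $\Gamma$. The gerbe $\E^\rig$ depends on the choice of a place $\dot v$ of the separable closure over each place $v$ of $F$. Let $\Gamma_v$ be the decomposition group of $\dot v$. We classify the morphisms $\E^\rig\to\E^\iso$ by linear algebra (Theorem \ref{thm:class}), and deduce the following (Theorem \ref{thm:loc}).
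\begin{quote}\itshape
Let $S$ be a set of places. There is a morphism $\E^\rig\to\E^\iso$ that localizes to $c_v$ at every $v\notin S$ if and only if the groups $\Gamma_v$, $v\in S$, generate a dense subgroup of $\Gamma$.
\end{quote}
Such a morphism gives a map $B(F,G)\to H^1(\E^\rig,G)$, for every linear algebraic group $G$ and on all classes, which is compatible with the local maps outside $S$. The set $S$ can be taken of density zero and disjoint from a given finite set. It can never be finite, and this obstruction is already visible on a single class of a single torus. Thus the expectation of \cite{KT} is correct in a strong sense. The proof does not use $\E^{\mathrm{mid}}$. It rests on a local-global principle for the second cohomology of the band of $\E^\iso$.

Now let $F$ be a number field. To state the multiplicity formula one must assume the existence of the Langlands group and the refined local correspondence. We do so, together with their standard properties, which are listed in \S\ref{sub:ass}. Our second result is the following (Theorem \ref{thm:main}).
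\begin{quote}\itshape
The isocrystal multiplicity formula for groups that have connected center and satisfy the Hasse principle is equivalent to the rigid multiplicity formula for all connected reductive groups.
\end{quote}
The proof uses two unconditional constructions. The first removes the Hasse principle. We show that every $G$ has a central extension $G_1$ that satisfies the Hasse principle and maps onto $G$ on both rational and adelic points (Proposition \ref{pro:hasse}). A $z$-extension cannot achieve this, since it leaves $\ker^1(F,G)$ unchanged. We use instead the tori that occur in the band of $\E^\iso$. This also yields a formula for the global pairing in terms of isocrystals for every group with connected center (Corollary \ref{cor:explicit}).

The second construction removes the connectedness of the center. Embed $G$ into a group $\tilde G$ with connected center and the same derived group. The multiplicities for $\tilde G$ determine only the \emph{average} of the multiplicities of the $\tilde G(\A)$-conjugates of a representation $\pi$ of $G(\A)$. The endoscopic information is lost in this average, as one sees for $\mathrm{SL}_2\subset\mathrm{GL}_2$. We show that, once a finite set of places is fixed, $\tilde G$ can be chosen so that nothing is lost for any $\pi$ that is unramified outside that set (Theorem \ref{thm:spec}).

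The fiber product that defines $\tilde G$ is the one used for local $z$-embeddings in \cite[\S5]{KalRIBG} and \cite{DilIso}, an idea which the latter attributes to Kottwitz. What we add is its global choice and the consequences for the discrete spectrum and for global parameters. The comparison of spectra by induction and restriction goes back to Labesse and Langlands \cite{LL} and was developed by Hiraga and Saito \cite{HS} and by Labesse and Schwermer \cite{LS}. The averaging argument in \S\ref{sub:spec} is a variant of their method. We stress that the second result is an equivalence between conjectures, and that we prove it only for number fields.

\tableofcontents

\section{The Galois modules}

Let $F$ be a global field, $F^s$ a separable closure, $\Gamma$ its Galois group, and $V$ the set of places of $F$. For each $v\in V$ we fix a lift $\dot v$ to $F^s$, with decomposition group $\Gamma_v$. We assume that $\bigcup_v\Gamma_v$ is dense in $\Gamma$. This is the condition under which $\E^\rig$ is defined, see \cite[\S3.3]{KT}. We write $\ker^i$ for the everywhere locally trivial part of $H^i$.

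\subsection{The local and global modules} \label{sub:mod}

Let $\Lambda_v$ be $\Q$, $\frac12\Z$, or $\Z$, according as $v$ is finite, real, or complex. We consider functions on $\Gamma\times V$ that are locally constant in the first variable and vanish for all but finitely many $v$. The group $\Gamma$ acts on them by $(\gamma f)(\sigma,v)=f(\gamma^{-1}\sigma,v)$.
\begin{enumerate}
\item $M^\iso$ consists of those $f:\Gamma\times V\to\Q$ such that $f(\sigma\tau,v)=f(\sigma,v)\in\Lambda_v$ for $\tau\in\Gamma_v$, and $\sum_v\int_\Gamma f(\sigma,v)d\sigma=0$.
\item $M^\rig$ consists of those $\phi:\Gamma\times V\to\Q/\Z$ such that, for all $\sigma$, we have $\sum_v\phi(\sigma,v)=0$, and $\sum_{\tau\in\Gamma_v}\phi(\sigma\tau,v)=0$ if $v$ is Archimedean.
\end{enumerate}
These are the character modules of the bands $\T^\iso$ of $\E^\iso$ and $P^\rig$ of $\E^\rig$, written in the coordinates of \cite[\S3.3]{KT}.

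Let $E/F$ be a finite Galois extension, $\Sigma\subset V$ a finite set, and $\Sigma_E$ the set of places of $E$ over $\Sigma$. Let $\T_{E,\Sigma}$ be the torus whose character module $M_{E,\Sigma}=\Z[\Sigma_E]_0$ is the kernel of the augmentation. We embed $M_{E,\Sigma}$ into $M^\iso$ by sending $h$ to
\begin{equation} \label{eq:level}
f(\sigma,v)=h(\sigma\dot v)/[E_{\dot v}:F_v].
\end{equation}
We call $(E,\Sigma)$ a \emph{level} if $\Sigma$ contains the Archimedean and the ramified places, the ring of $\Sigma_E$-integers of $E$ is principal, and every decomposition group of $E/F$ is that of a place in $\Sigma_E$. The levels are cofinal and $M^\iso$ is the union of the $M_{E,\Sigma}$.

The local bands $\T^\iso_v$ and $P^\rig_v$ have character modules $\Lambda_v$ and $M^\rig_v$. The latter consists of the locally constant functions $\Gamma_v\to\Q/\Z$, required to have sum zero if $v$ is Archimedean. Its invariants are the constant functions with values in $\Lambda_v/\Z$. The localization maps $\loc_v:\T^\iso_v\to\T^\iso$ and $\loc_v:P^\rig_v\to P^\rig$, both defined over $F_v$, are dual to
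\[ f\mapsto e_v(f):=f(1,v)\qquad\text{and}\qquad\phi\mapsto\phi(-,v)|_{\Gamma_v}. \]
The local comparison map $c_v:P^\rig_v\to\T^\iso_v$ is dual to the map that sends $q\in\Lambda_v$ to the constant function $-q$, see \cite[\S2.2]{KT}.

\subsection{Two vanishing results}

\begin{lem} \label{lem:h1m}
$H^1(\Gamma,M^\iso)=0$.
\end{lem}
\begin{proof}
By definition there is an exact sequence
\[ 0\to M^\iso\to\bigoplus_v\Ind_{\Gamma_v}^\Gamma\Lambda_v\to\Q\to0. \]
The induced map on invariants $\bigoplus_v\Lambda_v\to\Q$ is surjective. By Shapiro's lemma the $H^1$ of the middle term is $\bigoplus_v\Hom_{\mathrm{cts}}(\Gamma_v,\Lambda_v)=0$.
\end{proof}

The global half of the next lemma is due to Kottwitz \cite[Lemma 6.5]{KotBG}.

\begin{lem} \label{lem:h1t}
For a level $(E,\Sigma)$ we have $H^1(F_v,\T_{E,\Sigma})=0$ for all $v\in V$, and $H^1(F,\T_{E,\Sigma})=0$.
\end{lem}
\begin{proof}
The group $\Gamma_v$ fixes some $w_0\in\Sigma_E$, so it permutes the basis $(w-w_0)_{w\neq w_0}$ of $M_{E,\Sigma}$. Hence $\T_{E,\Sigma}$ is an induced torus over $F_v$.

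For $v\in\Sigma$ let $E^v$ be the fixed field of $\Gamma_v$ in $E$. The exact sequence
\[ 1\to\mathbb{G}_m\to\prod_{v\in\Sigma}\Res_{E^v/F}\mathbb{G}_m\to\T_{E,\Sigma}\to1 \]
identifies $H^1(F,\T_{E,\Sigma})$ with the kernel of $\Br(F)\to\prod_{v\in\Sigma}\Br(E^v)$. Every completion of $F$ contains a copy of one of the $E^v$. An element of this kernel is therefore locally trivial, hence trivial.
\end{proof}

\subsection{Defects}

The linear form $e=\sum_ve_v$ on $M^\iso$ does not take values in $\Z$. This is why the maps $c_v$ do not glue. The following notion records the possible ways of correcting them.

\begin{dfn} \label{dfn:defect}
A \emph{defect} is a family $(d_v)_{v\in V}$ of additive maps $d_v:M^\iso\to\Q/\Z$ such that
\begin{enumerate}
\item $d_v$ vanishes on $(M^\iso)^{\Gamma_v}$;
\item for each $f\in M^\iso$ almost all $d_v(f)$ vanish, and $\sum_vd_v(f)=e(f)\bmod\Z$.
\end{enumerate}
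\end{dfn}

\begin{pro} \label{pro:defect}
Let $S\subset V$ be such that the $\Gamma_v$, $v\in S$, generate a dense subgroup of $\Gamma$. Then there is a defect with $d_v=0$ for all $v\notin S$.
\end{pro}
\begin{proof}
The space $W=M^\iso\otimes\Q$ is a union of finite-dimensional representations of finite quotients of $\Gamma$. It is therefore a direct sum of finite-dimensional irreducible representations $W_i$. The form $e$ vanishes on $W^\Gamma$, because an invariant $f$ is constant in $\sigma$, so that $e(f)=\sum_v\int f(\sigma,v)d\sigma$.

Suppose $W_i$ is non-trivial. Then $\bigcap_{v\in S}W_i^{\Gamma_v}=W_i^\Gamma=0$, so the dual space of $W_i$ is the sum of the annihilators of the $W_i^{\Gamma_v}$, $v\in S$. We can thus write $e|_{W_i}$ as a finite sum $\sum_{v\in S}d_{v,i}$ of linear forms, with $d_{v,i}$ vanishing on $W_i^{\Gamma_v}$. Put $d_{v,i}=0$ if $W_i$ is trivial or $v\notin S$. Take for $d_v$ the restriction of $\bigoplus_id_{v,i}$ to $M^\iso$, reduced modulo $\Z$.
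\end{proof}

\section{Cohomology}

\subsection{Review of the canonical classes} \label{sub:can}

We use Tate--Nakayama duality for a torus $T$ in the following form, valid in every characteristic (\cite{Tate}, \cite[Ch.~IV]{Oes}). A class in $H^2(F_v,T)$ is zero if its image in $\Br(F_v)$ under every element of $X^*(T)^{\Gamma_v}$ is zero. For $i=1,2$ the finite groups $\ker^i(F,T)$ and $\ker^{3-i}(F,X^*(T))$ are dual, functorially in $T$.

The gerbe $\E^\iso$ is the limit of the gerbes $\E_{E,\Sigma}$ given by Tate's compatible classes $\xi_{E,\Sigma}\in H^2(F,\T_{E,\Sigma})$, which are inflated from $H^2(\Gamma_{E/F},\T_{E,\Sigma}(E))$. The gerbes $\E^\rig$, $\E^\iso_v$, $\E^\rig_v$ are given by classes $\xi^\rig$, $\xi^\iso_v$, $\xi^\rig_v$. In positive characteristic cohomology is flat cohomology. We need only two properties of these classes, for which see \cite[\S\S6--8]{KotBG}, \cite[\S3.1]{KalRI}, \cite[\S3.3]{KalGRI}, \cite[\S3]{DilLoc}, and \cite[\S3]{DilGlob}.
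\begin{enumerate}
\item[(C1)] For both gerbes, the restriction to $F_v$ of the global class and the image under $\loc_v$ of the local class agree in every algebraic quotient of the global band.
\item[(C2)] For $q\in\Lambda_v$ we have $\inv_v(q_*\xi^\iso_v)=q$ and $\inv_v(q_*\xi^\rig_v)=-q$ in $\Q/\Z$. In the second formula $q$ is viewed as a constant function in $M^\rig_v$.
\end{enumerate}
The signs in (C2) are those of \cite[\S3.6]{KT}. They express that $c_v$ carries $\xi_v^\rig$ to $\xi_v^\iso$.

For a linear algebraic group $G$ we write $H^1(\E,G)$ for the set of classes of $G$-torsors on a gerbe $\E$, that is, of algebraic cocycles when $F$ is a number field. Thus $B(F,G)=H^1(\E^\iso,G)=\varinjlim H^1(\E_{E,\Sigma},G)$. If $\E$ has band $D$ and class $\xi$, and $T$ is a torus, then a homomorphism $\nu:D\to T$ over the ground field is the restriction of an element of $H^1(\E,T)$ if and only if $\nu_*\xi=0$.

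\subsection{Morphisms from $\E^\rig$ to $\E^\iso$}

By a \emph{morphism} $\E^\rig\to\E^\iso$ we mean an $F$-homomorphism $c:P^\rig\to\T^\iso$ that carries $\xi^\rig$ to $\xi_{E,\Sigma}$ at every level. Such a $c$ extends to a map of gerbes $\E^\rig\to\E_{E,\Sigma}$, which is unique up to isomorphism by Lemma \ref{lem:h1t}. It therefore induces a map
\[ c^*:B(F,G)\to H^1(\E^\rig,G), \]
functorial in $G$ and equal to the identity on $H^1(F,G)$. For a number field we have $H^2(\Gamma,\T^\iso)=\varprojlim H^2(\Gamma,\T_{E,\Sigma})$ by \cite[\S3.8]{KT}, so the morphisms are precisely the maps of bands that extend to homomorphisms of extensions of $\Gamma$.

Each $\E_{E,\Sigma}$ is the push-out of $\E^\rig$ along $c$. As in \cite[\S3.1]{KT} it follows formally that, for a central subgroup $Z\subset G$ of multiplicative type, the square
\[ \xymatrix{
H^1(\T^\iso\to\E^\iso,Z\to G)\ar[r]\ar[d]_{c^*}&\Hom_F(\T^\iso,Z)\ar[d]\\
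H^1(P^\rig\to\E^\rig,Z\to G)\ar[r]&\Hom_F(P^\rig,Z)
} \]
is Cartesian. The sets on the left consist of the classes whose restriction to the band takes values in $Z$.

We say that $c$ \emph{localizes at $v$} if $c\circ\loc_v=\loc_v\circ c_v$ on $P^\rig_v$.

\begin{thm} \label{thm:class}
The formula
\[ X^*(c)(f)(\sigma,v)=d_v(\sigma^{-1}f)-f(\sigma,v) \]
defines a bijection between defects $(d_v)$ and morphisms $c:\E^\rig\to\E^\iso$. The morphism $c$ localizes at $v$ if and only if $d_v=0$.
\end{thm}
\begin{proof}
An $F$-homomorphism $c:P^\rig\to\T^\iso$ is determined by the additive maps $\psi_v(f)=X^*(c)(f)(1,v)$, since $X^*(c)(f)(\sigma,v)=\psi_v(\sigma^{-1}f)$. The $\Gamma$-orbits in $M^\iso$ are finite. Hence a family $(\psi_v)$ arises in this way if and only if, for every $f$,
\begin{enumerate}
\item[(a)] almost all $\psi_v(f)$ vanish and $\sum_v\psi_v(f)=0$;
\item[(b)] $\psi_v(\sum_{\tau\in\Gamma_v}\tau f)=0$ for Archimedean $v$.
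\end{enumerate}

Let $\eta_{E,\Sigma}=c_*\xi^\rig-\xi_{E,\Sigma}\in H^2(F,\T_{E,\Sigma})$. If $f\in M_{E,\Sigma}$ is fixed by $\Gamma_v$, then the localization of $X^*(c)(f)$ is the constant function $\psi_v(f)$. By (C1) and (C2) the image of $\eta_{E,\Sigma}$ in $\Br(F_v)$ under $f$ has invariant $-\psi_v(f)-e_v(f)$. By local duality, all $\eta_{E,\Sigma}$ are everywhere locally trivial if and only if
\begin{enumerate}
\item[(c)] $\psi_v+e_v$ vanishes on $(M^\iso)^{\Gamma_v}$ for all $v$.
\end{enumerate}
Suppose (c) holds. By global duality the compatible family $(\eta_{E,\Sigma})$ is then the same as a character of $\varinjlim\ker^1(F,M_{E,\Sigma})$. This colimit is a subgroup of $H^1(\Gamma,M^\iso)$, which is zero by Lemma \ref{lem:h1m}. So all $\eta_{E,\Sigma}$ vanish. Thus $c$ is a morphism if and only if (c) holds.

Condition (c) implies (b), because $|\Gamma_v|\Lambda_v=\Z$ for Archimedean $v$. Conditions (a) and (c) together say that $d_v=\psi_v+e_v$ is a defect. Finally, $c$ localizes at $v$ if and only if $\psi_v(\tau^{-1}f)=-e_v(f)$ for all $f$ and all $\tau\in\Gamma_v$. Since $e_v$ is $\Gamma_v$-invariant, this means $d_v=0$.
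\end{proof}

\begin{rem} \label{rem:other}
Nothing is gained by allowing other local maps. Suppose that a morphism $c$ satisfies $c\circ\loc_v=\loc_v\circ c'$ for some homomorphism $c':P^\rig_v\to\T^\iso_v$. Then $d_v$ factors through $e_v$. But $e_v$ maps $(M^\iso)^\Gamma$ onto $\Lambda_v$, so $d_v=0$ and $c'=c_v$.
\end{rem}

\subsection{Compatibility with localization}

\begin{thm} \label{thm:loc}
Let $F$ be a global field and $S\subset V$ any subset. The following are equivalent.
\begin{enumerate}
\item The groups $\Gamma_v$, $v\in S$, generate a dense subgroup of $\Gamma$.
\item There is a morphism $c:\E^\rig\to\E^\iso$ that localizes at every $v\notin S$.
\item There is a morphism $c$ such that, for every linear algebraic group $G$ over $F$ and every $v\notin S$, the following square commutes.
\[ \xymatrix{
B(F,G)\ar[r]^-{c^*}\ar[d]_{\loc_v}&H^1(\E^\rig,G)\ar[d]^{\loc_v}\\
B(F_v,G)\ar[r]^-{c_v^*}&H^1(\E^\rig_v,G)
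} \]
\item For every torus $T$ over $F$ and every $b\in B(F,T)$ there is $x\in H^1(\E^\rig,T)$ with $\loc_v(x)=c_v^*\loc_v(b)$ for all $v\notin S$.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{pro:defect} and Theorem \ref{thm:class} show that (1) implies (2). Suppose $c$ localizes at $v$. The two maps from $\E^\rig_v$ to the base change of $\E_{E,\Sigma}$ to $F_v$, one through $\E^\rig$ and the other through $\E^\iso_v$, agree on bands. They therefore differ by an element of $H^1(F_v,\T_{E,\Sigma})$, which is zero by Lemma \ref{lem:h1t}. So (2) implies (3). Clearly (3) implies (4).

Suppose that (1) fails. Then there is a proper open subgroup $H\subset\Gamma$ that contains $\Gamma_v$ for all $v\in S$. Since $\bigcup_v\Gamma_v$ is dense, there is a place $v_1$, necessarily outside $S$, for which $n=[\Gamma_{v_1}:\Gamma_{v_1}\cap H]$ is greater than $1$. Choose a level $(E,\Sigma)$ such that $E$ contains the fixed field of $H$, and $\Sigma$ contains $v_1$ and a place $v_2$ that splits completely in $E$.

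Let $T$ be the torus with $X^*(T)=\Z[\Gamma/H]$, and let $\chi\in X^*(T)$ be the trivial coset. Let $\lambda:X^*(T)\to M_{E,\Sigma}$ be the additive map that sends $\chi$ to $\dot v_1-\dot v_2$ and the other cosets to zero. Put $\nu=\sum_{\sigma\in\Gamma_{E/F}}\sigma\lambda\sigma^{-1}$. Since $\nu$ is a norm, its cup product with Tate's class is zero. So $\nu$ is dual to the restriction to $\T^\iso$ of some $b\in B(F,T)$. The element $\nu(\chi)$ is the sum of the $\sigma(\dot v_1-\dot v_2)$ over the image of $H$ in $\Gamma_{E/F}$. By \eqref{eq:level} the number $e_v(\nu(\chi))$ equals $1/n$ for $v=v_1$, equals $-1$ for $v=v_2$, and is zero otherwise.

Assume that $x$ is as in (4), and let $\phi\in M^\rig$ be the pull-back of $\chi$ under the restriction of $x$ to $P^\rig$. For $v\notin S$ we have $\phi(1,v)=-e_v(\nu(\chi))$. For $v\in S$ the character $\chi$ is defined over $F_v$. The restriction to $P_v^\rig$ of $\chi_*\loc_v(x)\in H^1(\E^\rig_v,\mathbb{G}_m)$ is then the constant function $q=\phi(1,v)$. Hence $q_*\xi^\rig_v=0$, and $q=0$ by (C2). We obtain $\sum_v\phi(1,v)=-1/n\neq0$ in $\Q/\Z$, contrary to the definition of $M^\rig$.
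\end{proof}

\begin{cor} \label{cor:loc}
Every morphism $\E^\rig\to\E^\iso$ fails to localize at infinitely many places. For every finite set $S_0\subset V$ there is a morphism that localizes at all places of $S_0$ and at all places outside a set of density zero.
\end{cor}
\begin{proof}
A finite set $S$ splits in some separable quadratic extension of $F$, so it does not satisfy (1).

Each $\Gamma_v$ is closed and of infinite index, hence nowhere dense. So a coset of an open subgroup of $\Gamma$ meets $\Gamma_v$ for infinitely many $v$. Enumerate these cosets. For the $k$-th one choose a finite place $v_k\notin S_0$, of norm at least $2^k$, such that $\Gamma_{v_k}$ meets it. The set $\{v_k\}$ satisfies (1) and has density zero.
\end{proof}

\subsection{Central extensions that satisfy the Hasse principle}

From now on $F$ is a number field, and $G$, with any decoration, denotes a connected reductive group over $F$. We call a homomorphism $G\to G'$ \emph{central} if it induces an isomorphism of adjoint groups. We write $D=G/G_\der$, and similarly $D_0$, $D_1$, $\tilde D$. If $G_\der$ is simply connected then $Z(\hat G)=\hat D$ and $\ker^1(F,G)=\ker^1(F,D)$, see \cite[\S4]{Kot84}.

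A \emph{pseudo-$z$-extension} is a central extension $1\to N\to G_1\to G\to1$ in which $N$ is a torus with $H^1(F,N)=0$ and $H^1(F_v,N)=0$ for all $v$. The map $G_1\to G$ is then surjective on points over $F$ and over each $F_v$, and also over $\A$ by Lang's theorem. A composition of pseudo-$z$-extensions is again one. If $Z(G)$ is connected then so is its preimage $Z(G_1)$.

\begin{pro} \label{pro:hasse}
Every $G$ has a pseudo-$z$-extension $G_1$ with simply connected derived group and with $\ker^1(F,G_1)=1$.
\end{pro}
\begin{proof}
After passing to a $z$-extension we may assume that $G_\der$ is simply connected. Put $X=X^*(D)$. Choose a level $(E,\Sigma)$ such that $E$ splits $D$ and the finite group $\ker^2(F,X)$ is generated by the inflations of classes $\alpha_1,\dots,\alpha_r\in H^2(\Delta,X)$, where $\Delta=\Gamma_{E/F}$. Let $\Delta_v$ be the image of $\Gamma_v$ in $\Delta$. The inflation $H^2(\Delta_v,X)\to H^2(\Gamma_v,X)$ is injective, because a profinite group has no non-zero continuous homomorphism to $X$. So each $\alpha_i$ restricts to zero on each $\Delta_v$.

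The sequence $0\to M_{E,\Sigma}\to\Z[\Sigma_E]\to\Z\to0$ gives an exact sequence
\[ \Ext^1_\Delta(M_{E,\Sigma},X)\to H^2(\Delta,X)\to\bigoplus_{v\in\Sigma}H^2(\Delta_v,X), \]
functorial in $X$. Lift $\alpha_i$ to $\epsilon_i\in\Ext^1_\Delta(M_{E,\Sigma},X)$, and let
\[ 0\to X\to X_1\to M_{E,\Sigma}^r\to0 \]
be the extension with class $(\epsilon_1,\dots,\epsilon_r)$. The push-forward of $\epsilon_i$ along $X\to X_1$ is zero, hence so is that of $\alpha_i$.

Let $D_1$ be the torus with character module $X_1$. It is an extension of $D$ by $N=\T_{E,\Sigma}^r$. We have just seen that $\ker^2(F,X)\to\ker^2(F,X_1)$ is zero. So the dual map $\ker^1(F,D_1)\to\ker^1(F,D)$ is zero. It is also injective, since $H^1(F,N)=0$ by Lemma \ref{lem:h1t}. Hence $\ker^1(F,D_1)=0$. The group $G_1=G\times_DD_1$ has derived group $G_\der$ and abelianization $D_1$, and it is a pseudo-$z$-extension of $G$ by Lemma \ref{lem:h1t}.
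\end{proof}

\subsection{Embeddings adapted to a finite set of places} \label{sub:emb}

In this subsection $G_\der$ is simply connected. Let $W_F$ be the Weil group of $F$.

\begin{fct} \label{fct:char}
There is an isomorphism $a\mapsto\omega_a$ from $H^1(W_F,\hat D)/\ker^1(W_F,\hat D)$ to the group of continuous characters of $G(\A)/G(F)G_\der(\A)$. It is functorial for homomorphisms between groups with simply connected derived group. Bounded cocycles correspond to unitary characters, and $\ker^1(W_F,\hat D)$ is finite.
\end{fct}
\begin{proof}
For tori this is Langlands' theorem \cite{Lan}. It remains to see that the open map $G(\A)/G(F)G_\der(\A)\to D(\A)/D(F)$ is bijective. By the theorems of Kneser and Lang, $G\to D$ is surjective on finite adelic points. The image of $G(F_\infty)$ is open in $D(F_\infty)$, in which $D(F)$ is dense. This gives surjectivity. The fiber of $G\to D$ over a rational point is a $G_\der$-torsor, so it has a rational point as soon as it has an adelic one. This gives injectivity.
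\end{proof}

Embed $Z(G)$ into a torus $T_0$ and put $G_0=(G\times T_0)/Z(G)$. Then $G\to G_0$ is a central embedding, $Z(G_0)=T_0$, and $C=G_0/G$ is a torus. Let $S$ now be a \emph{finite} set of places, containing the Archimedean ones, and so large that $G\subset G_0$ extends to an embedding of reductive group schemes over the $S$-integers. Put
\begin{equation} \label{eq:U}
U=G_0(F)\cdot G(\A)\cdot T_0(\A)\cdot\prod_{v\notin S}G_0(O_v).
\end{equation}
This is an open normal subgroup of $G_0(\A)$ with abelian quotient. The quotient is finite, because class numbers are finite and $G(F_v)T_0(F_v)$ has finite index in $G_0(F_v)$. By Fact \ref{fct:char} the group
\[ \Omega=\{a\in H^1(W_F,\hat D_0)\mid\omega_a|_U=1\} \]
is finite.

\begin{pro} \label{pro:emb}
The embedding $G\to G_0$ is a composition of central homomorphisms $G\hookrightarrow\tilde G\to G_0$ with the following properties.
\begin{enumerate}
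\item The center of $\tilde G$ is connected.
\item The image of $\Omega$ in $H^1(W_F,\hat{\tilde D})$ is everywhere locally trivial.
\item The image of $\tilde G(\A)$ in $G_0(\A)$ lies in $U$.
\end{enumerate}
\end{pro}
\begin{proof}
Since $\hat D_0$ is divisible, a class of finite order $n$ is represented by a cocycle with values in $\hat D_0[n]$. We can therefore choose a finite Galois extension $K/F$ that splits $D_0$ and is such that every element of $\Omega$ is inflated from $\Delta=\Gamma_{K/F}$. Let $\tilde C=\Res_{K/F}C_K$, and let
\[ \tilde G=G_0\times_C\tilde C \]
be the fiber product with respect to the norm $\tilde C\to C$. The kernel of the norm is a torus. So $\tilde G$ is a central extension of $G_0$ by a torus, which gives (1). It contains $G$ with quotient $\tilde C$.

Let $a$ be a cocycle of $\Delta$ that represents an element of $\Omega$, and let $\Delta_v\subset\Delta$ be a decomposition group. As $\omega_a$ is trivial on $G(\A)$, Fact \ref{fct:char} shows that the image of $a$ in $H^1(\Delta_v,\hat D)$ is zero. By the exact sequence $1\to\hat C\to\hat D_0\to\hat D\to1$, the class of $a|_{\Delta_v}$ comes from $H^1(\Delta_v,\hat C)$. The map $\hat C\to\hat D_0\to\hat{\tilde D}$ factors through $\hat{\tilde C}$. This $\Delta$-module is induced from the trivial group, so $H^1(\Delta_v,\hat{\tilde C})=0$. This proves (2).

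Every character of $G_0(\A)/U$ is of the form $\omega_a$ with $a\in\Omega$. By (2) its pull-back to $\tilde G(\A)$ is trivial, whence (3).
\end{proof}

We say that such an embedding $G\subset\tilde G$ is \emph{adapted to $S$}.

\section{The multiplicity formula}

\subsection{The discrete spectrum} \label{sub:spec}

Nothing in this subsection is conjectural. Write $G(\A)=G(\A)^1\times A_G$ as usual. For an irreducible unitary representation $\pi$ of $G(\A)$ let
\[ m(\pi)=\dim\Hom_{G(\A)^1}\big(\pi,L^2(G(F)\backslash G(\A)^1)\big). \]
For a central $f:G\to G'$ and irreducible unitary representations $\pi'$ and $\pi$, either local or adelic, let $[\pi':\pi]$ be the multiplicity of $\pi$ in $\pi'\circ f$.

\begin{fct} \label{fct:res}
The representation $\pi'_v\circ f$ is a finite direct sum of irreducible ones. If $f$ extends to reductive models over $O_v$ and $\pi'_v$ is spherical, then the $G(O_v)$-fixed vectors of $\pi'_v\circ f$ form a line. Consequently $[\pi':\pi]=\prod_v[\pi'_v:\pi_v]<\infty$.
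\end{fct}
\begin{proof}
The subgroup $f(G(F_v))Z(G')(F_v)$ of $G'(F_v)$ is normal and of finite index, which gives the first claim. The second holds because $\pi'_v$ is a subquotient of an unramified principal series, and the pull-back of the latter is again an unramified principal series. The last claim follows by decomposing each factor of the restricted tensor product.
\end{proof}

\begin{fct} \label{fct:mext}
If $p:G_1\to G$ is a pseudo-$z$-extension then $m(\pi\circ p)=m(\pi)$.
\end{fct}
\begin{proof}
With $N=\ker(p)$ we have $G_1(F)N(\A)^1\backslash G_1(\A)^1=G(F)\backslash G(\A)^1$.
\end{proof}

For a central embedding $G\subset\tilde G$ let $\cX$ be the group of unitary characters of $\tilde G(\A)/\tilde G(F)G(\A)$. It acts by twisting on the irreducible unitary representations $\tilde\pi$ of $\tilde G(\A)$. Let $\cX(\tilde\pi)$ be the stabilizer of $\tilde\pi$.

\begin{thm} \label{thm:spec}
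Let $G_\der$ be simply connected and let $G\subset\tilde G$ be adapted to $S$. The groups $\cX(\tilde\pi)$ are finite. If $\pi$ is spherical outside $S$, then
\begin{equation} \label{eq:spec}
m(\pi)=\sum_{\tilde\pi\bmod\cX}\frac{[\tilde\pi:\pi]}{|\cX(\tilde\pi)|}\,m(\tilde\pi).
\end{equation}
\end{thm}
\begin{proof}
\emph{Finiteness.} A character $\omega\in\cX(\tilde\pi)$ is trivial on $Z(\tilde G)(\A)$. Let $v$ be a place as in Fact \ref{fct:res} at which $\tilde\pi_v$ is spherical. Then $\tilde G(O_v)$ acts trivially on the line of $G(O_v)$-fixed vectors in $\tilde\pi_v$, and acts by $\omega_v$ on the corresponding line in $\tilde\pi_v\otimes\omega_v$. So $\omega$ is trivial on $\tilde G(O_v)$. Thus $\cX(\tilde\pi)$ is trivial on a subgroup of the shape \eqref{eq:U}, which has finite index.

\emph{Conjugates of $\pi$.} We claim that $m(\pi^g)=m(\pi)$ for all $g\in\tilde G(\A)$. By Proposition \ref{pro:emb}(3) it suffices to prove this for $g\in U$. For $v\notin S$ let $T$ be the centralizer of a maximal split torus of $G_0$ over $O_v$. Lang's theorem gives $G_0(O_v)=G(O_v)T(O_v)$. By the Cartan decomposition $G_0(O_v)$ therefore acts trivially on the spherical Hecke algebra of $G(F_v)$, and so fixes the class of $\pi_v$. Hence the last three factors in \eqref{eq:U} fix the class of $\pi$. The first factor acts by $F$-automorphisms of $G$, which preserve multiplicities. The claim follows.

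\emph{The multiplicity space.} The group $\tilde G(F)G(\A)^1$ is closed in $\tilde G(\A)^1$, being the preimage of a discrete subgroup of $(\tilde G/G)(\A)$. The quotient $Q$ is abelian and of finite volume, hence compact. We give it volume $1$. Its dual $\cX^1$ acts by multiplication on $\mathcal{L}=L^2(\tilde G(F)\backslash\tilde G(\A)^1)$ and commutes with $G(\A)^1$. So it acts on the Hilbert space
\[ \cM=\Hom_{G(\A)^1}(\pi,\mathcal{L}). \]
We compute in two ways the integral over $Q$ of the spectral multiplicity function of this representation of $\cX^1$.

Choose a Borel section $r:Q\to\tilde G(\A)^1$. Restriction of functions to the cosets $G(\A)^1r(q)$ gives
\[ \mathcal{L}=\int_Q^\oplus L^2(G(F)\backslash G(\A)^1)\,dq. \]
On the fiber at $q$ an element $g\in G(\A)^1$ acts by right translation by $r(q)gr(q)^{-1}$, and $\omega\in\cX^1$ acts by the scalar $\omega(q)$. Hence $\cM=\int_Q^\oplus\cM_q\,dq$, where $\dim\cM_q$ is the multiplicity of a $\tilde G(\A)$-conjugate of $\pi$. By the claim, the integral we want is $m(\pi)$.

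For the second computation let $\mathcal{H}\subset\mathcal{L}$ be the closed $\tilde G(\A)^1$-stable subspace generated by the $\pi$-isotypic part. Decompose it under the compact group $Z(\tilde G)(\A)^1/Z(\tilde G)(F)$. Each summand has an infinitesimal character, determined by its central character and by the infinitesimal character of $\pi$. By Harish-Chandra's finiteness theorem for automorphic forms \cite{BJ} each summand is admissible. So $\mathcal{H}$ lies in the discrete spectrum. It follows that $\cM$ is a Hilbert direct sum of spaces $\cM(\tilde\pi^1)$, indexed by the irreducible unitary representations $\tilde\pi^1$ of $\tilde G(\A)^1$, and that $\cX^1$ permutes the summands by twisting the index.

We have $\cX=\cX^1\times(A_{\tilde G}/A_G)^\wedge$. The second factor acts simply transitively on the extensions $\tilde\pi$ of $\tilde\pi^1$ to $\tilde G(\A)$ on which $A_G$ acts as it does on $\pi$. For such a $\tilde\pi$ the stabilizer of $\tilde\pi^1$ in $\cX^1$ is $\cX(\tilde\pi)$, and $\dim\cM(\tilde\pi^1)=[\tilde\pi:\pi]m(\tilde\pi)$. Therefore
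\[ \cM=\bigoplus_{\tilde\pi\bmod\cX,\ [\tilde\pi:\pi]\neq0}\Ind_{\cX(\tilde\pi)}^{\cX^1}\cM(\tilde\pi^1). \]
The representation induced from a character of $\cX(\tilde\pi)$ is the $L^2$-space of a coset of the annihilator of $\cX(\tilde\pi)$ in $Q$. Such a coset has volume $|\cX(\tilde\pi)|^{-1}$. So the integral also equals the right side of \eqref{eq:spec}.
\end{proof}

\begin{exa}
The dependence of $\tilde G$ on $S$ cannot be avoided. Let $G=\mathrm{SL}_2$ and let $G\subset\tilde G$ be any central embedding with $Z(\tilde G)$ connected. At a finite place $v$ where $Z(\tilde G)$ splits, $\tilde G(F_v)\to\mathrm{PGL}_2(F_v)$ is surjective. By \cite{LL}, a quadratic extension in which $v$ is inert gives rise to a cuspidal $\pi$ and an element $g\in\mathrm{PGL}_2(F_v)$ with $m(\pi)=1$ and $m(\pi^g)=0$. The right side of \eqref{eq:spec} takes the same value on $\pi$ and $\pi^g$.
\end{exa}

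\subsection{The conjectural framework} \label{sub:ass}

We assume that the Langlands group $L_F$ exists and has the shape described in \cite{Art}. That is, it is a locally compact extension of $W_F$ by a countable product $K_F$ of compact simply connected Lie groups, and it comes with maps $L_{F_v}\to L_F$ over $W_{F_v}\to W_F$. Since $K_F$ has no non-trivial characters, cocycles of $L_F$ in $Z(\hat G)$ factor through $W_F$. The same holds locally.

A \emph{parameter} is an $L$-homomorphism $\varphi:L_F\to{}^LG$ with bounded projection to $\hat G$. Following \cite[\S10]{Kot84}, the parameters equivalent to $\varphi$ are the $a\cdot\mathrm{Ad}(g)\varphi$, where $g\in\hat G$ and $a$ is an everywhere locally trivial cocycle in $Z(\hat G)$. Let $S_\varphi$ be the group of $g\in\hat G$ such that $\mathrm{Ad}(g)\varphi=a\varphi$ for such an $a$, and let $\cS_\varphi$ be its image in $\hat G_\ad$. The parameter is \emph{discrete} if $\cS_\varphi$ is finite. This depends only on the image of $\varphi$ in $\hat G_\ad\rtimes W_F$, because the Lie algebra of $\cS_\varphi$ is the space of $\varphi$-invariants in that of $\hat G_\ad$. Let $\Phi(G)$ be the set of equivalence classes of discrete parameters.

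Fix an inner twist from a quasi-split group $G^*_\ssc$ to $G_\ssc$, a cocycle $z_\ssc$ of $\E^\rig$ in $G^*_\ssc$ that lifts it, and a global Whittaker datum. These data serve simultaneously for all groups related to $G$ by central homomorphisms. For a local parameter $\varphi_v$ let $C_{\varphi_v}$ be its centralizer in $\hat G$, and let $C^+_{\varphi_v}$ be the preimage of $C_{\varphi_v}$ in $\hat G_\ssc\times Z(\hat G)^\circ$.

We assume the refined local correspondence in its rigid and isocrystal versions, related to each other as in \cite[\S4.2]{KalRIBG} and \cite[\S4.5]{KT}. The rigid version attaches to each member $\pi_v$ of the packet $\Pi_{\varphi_v}$ the character $\<\pi_v,-\>_{\varphi_v}$ of an irreducible representation of $\pi_0(C^+_{\varphi_v})$. We set this function equal to zero for $\pi_v\notin\Pi_{\varphi_v}$. The isocrystal version gives characters $\<\pi_v,-\>_{z_v}$ of $C_{\varphi_v}$, depending on a basic cocycle $z_v$ of $\E^\iso_v$. They transform under $Z(\hat G)^{\Gamma_v}$ by the Kottwitz invariant $\kappa(z_v)$. We assume the following expected properties.
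\begin{enumerate}
\item[(U)] If $G$ is unramified at $v$ and $\Pi_{\varphi_v}$ has a spherical member, then $\varphi_v$ is unramified. For a global $\varphi$ and almost all $v$, the packet $\Pi_{\varphi_v}$ has exactly one $G(O_v)$-spherical member, and its character is trivial.
\item[(T)] For a bounded cocycle $a$ of $W_{F_v}$ in $Z(\hat G)$ we have $\<\pi_v\otimes\omega_a,-\>_{a\varphi_v}=\<\pi_v,-\>_{\varphi_v}$. A central torus $N\subset G$ acts on the members of $\Pi_{\varphi_v}$ by the character attached to the image of $\varphi_v$ in ${}^LN$.
\item[(F)] Let $f:G\to G'$ be central and $\varphi_v={}^Lf\circ\varphi'_v$. Then for $\dot s\in C^+_{\varphi'_v}$
\[ \sum_{\pi'_v}[\pi'_v:\pi_v]\,\<\pi'_v,\dot s\>_{\varphi'_v}=\<\pi_v,\hat f(\dot s)\>_{\varphi_v}, \]
and likewise in the isocrystal version.
\end{enumerate}
These are the desiderata of \cite[\S10]{Bor} in their refined form. Property (F) is the conjecture of \cite{AP} and \cite{Sol}, written in terms of characters. Some such assumption is needed to link the correspondences for different groups, and one is also made in \cite{KalRIBG} and \cite{DilIso}.

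We recall the rigid pairing of \cite[\S4.5]{KalGRI}. Let $\varphi$ be discrete and lift $s\in\cS_\varphi$ to $s_\ssc\in\hat G_\ssc$. For each $v$ choose $u_v\in Z(\hat G_\ssc)$ and $y_v\in Z(\hat G)^\circ$ with $(s_\ssc u_v,y_v)\in C^+_{\varphi_v}$. Let $\zeta_v$ be the character of $Z(\hat G_\ssc)$ attached to $\loc_v(z_\ssc)$. If $\pi_v\in\Pi_{\varphi_v}$ for all $v$, put
\begin{equation} \label{eq:pair}
\<\pi,s\>_\varphi=\prod_v\zeta_v(u_v)^{-1}\<\pi_v,(s_\ssc u_v,y_v)\>_{\varphi_v}.
\end{equation}
By \cite[Proposition 4.5.2]{KalGRI} almost all factors are $1$, the product is independent of the choices, and it is the character of a representation of $\cS_\varphi$. For all other $\pi$ put $\<\pi,s\>_\varphi=0$. Define
\[ m(\varphi,\pi)=|\cS_\varphi|^{-1}\sum_{s\in\cS_\varphi}\<\pi,s\>_\varphi\in\Z_{\geq0},\qquad m^\rig(\pi)=\sum_{\varphi\in\Phi(G)}m(\varphi,\pi). \]
The \emph{rigid multiplicity formula} for $G$ is the assertion that $m(\pi)=m^\rig(\pi)$ for all tempered $\pi$. We do not assume that the sum over $\varphi$ is finite.

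Suppose that $Z(G)$ is connected and $\ker^1(F,G)=1$. Then the inner twist lifts to a basic cocycle $z$ of $\E^\iso$, and every element of $\cS_\varphi$ lifts to an element $s$ that centralizes $\varphi$. The \emph{isocrystal multiplicity formula} of \cite[\S4.6]{KT} is obtained by using $\prod_v\<\pi_v,s\>_{z_v}$ in place of \eqref{eq:pair}. By \cite[\S4.7]{KT}, for such groups
\begin{equation} \label{eq:KT}
\<\pi,s\>_\varphi=\prod_v\<\pi_v,s\>_{z_v}.
\end{equation}

\subsection{Parameters and pairings under central homomorphisms}

\begin{lem} \label{lem:lift}
If $G\subset G'$ is a central embedding, then every parameter $\varphi$ for $G$ lifts to a parameter for $G'$.
\end{lem}
\begin{proof}
For Weil groups this is a theorem of Labesse \cite{Lab}, and we reduce to that setting. The kernel of $\hat G'\to\hat G$ is the torus $\hat C$ dual to $C=G'/G$. Let $L'=L_F\times_{{}^LG}{}^LG'$, an extension of $L_F$ by $\hat C$. The restriction of $\varphi$ to $K_F$ factors through a simply connected compact Lie group, so it lifts to $\hat G_\ssc$. This gives a section $K_F\to L'$. The section is unique, since $K_F$ has no non-trivial characters, so its image is normal. The quotient $L'/K_F$ is an extension of $W_F$ by $\hat C$. It splits, because the measurable cohomology group $H^2(W_F,\hat C)$ vanishes \cite{Raj}. As $L'$ is the pull-back of this extension to $L_F$, it splits too. We obtain a continuous lift $\varphi'$.

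It remains to make $\varphi'$ bounded. Write $\hat G=\hat G^1\times\hat G^+$, where $\hat G^1$ is the common kernel of the absolute values of the algebraic characters and $\hat G^+$ is the vector part of $Z(\hat G)^\circ$. Do the same for $\hat G'$. The map $\hat G'^1\to\hat G^1$ is proper, and $\hat G'^+\to\hat G^+$ has a $\Gamma$-equivariant linear section. Replace the $\hat G'^+$-component of $\varphi'$ by the image of the $\hat G^+$-component of $\varphi$ under that section.
\end{proof}

\begin{lem} \label{lem:func}
Let $f:G\to G'$ be central, $\varphi'$ a discrete parameter for $G'$, and $\varphi={}^Lf\circ\varphi'$. Then $\cS_{\varphi'}\subset\cS_\varphi$, and for $s\in\cS_{\varphi'}$
\[ \sum_{\pi'}[\pi':\pi]\,\<\pi',s\>_{\varphi'}=\<\pi,s\>_\varphi, \]
where only finitely many terms are non-zero.
\end{lem}
\begin{proof}
The inclusion is clear. If $\pi_v\notin\Pi_{\varphi_v}$ for some $v$, then (F) with $\dot s=1$ shows that no member of $\Pi_{\varphi'_v}$ contains $\pi_v$, and both sides vanish.

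Otherwise $\pi_v$ is the spherical member of $\Pi_{\varphi_v}$ for almost all $v$. The pull-back of the spherical member of $\Pi_{\varphi'_v}$ has a spherical constituent. That constituent lies in $\Pi_{\varphi_v}$ by (F), so it is $\pi_v$ by (U). Since $\<\pi_v,1\>_{\varphi_v}=1$, we see that for almost all $v$ the sum in (F) has a single non-zero term. It comes from the spherical member, with multiplicity one.

If $(s_\ssc,u_v,y_v)$ are choices in \eqref{eq:pair} for $\varphi'$, then $(s_\ssc,u_v,\hat f(y_v))$ are choices for $\varphi$. The factors $\zeta_v(u_v)^{-1}$ are then the same for both groups. The lemma follows on multiplying the identities (F) over all $v$.
\end{proof}

\subsection{Groups that fail the Hasse principle}

\begin{pro} \label{pro:ext}
Let $p:G_1\to G$ be a pseudo-$z$-extension. Let $\varphi$ be a discrete parameter for $G$, and put $\varphi_1={}^Lp\circ\varphi$ and $\pi_1=\pi\circ p$. Then $\cS_\varphi=\cS_{\varphi_1}$ and $\<\pi,-\>_\varphi=\<\pi_1,-\>_{\varphi_1}$. Moreover $m^\rig(\pi)=m^\rig(\pi_1)$.
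\end{pro}
\begin{proof}
Let $N=\ker(p)$. We have $\hat G\subset\hat G_1=\hat G\cdot Z(\hat G_1)$ and an exact sequence
\[ 1\to Z(\hat G)\to Z(\hat G_1)\to\hat N\to1. \]
The group $\pi_0(\hat N^{\Gamma_v})$ is dual to $H^1(F_v,N)=0$, see \cite[\S3]{Kot84}. So $Z(\hat G_1)^{\Gamma_v}\to\hat N^{\Gamma_v}$ is surjective, and $H^1(W_{F_v},Z(\hat G))\to H^1(W_{F_v},Z(\hat G_1))$ is injective.

Suppose that two parameters $\varphi,\varphi'$ for $G$ satisfy $\varphi'_1=a\cdot\mathrm{Ad}(g)\varphi_1$, with $g\in\hat G_1$ and $a$ locally trivial in $Z(\hat G_1)$. Changing $g$ by a central element and $a$ by a coboundary, we may assume $g\in\hat G$. Then $a$ takes values in $Z(\hat G)$, and it is locally trivial there by the above injectivity. This shows that $\Phi(G)\to\Phi(G_1)$ is injective and, on taking $\varphi'=\varphi$, that $\cS_\varphi=\cS_{\varphi_1}$. The pairings agree by Lemma \ref{lem:func}, since $G_1(\A)\to G(\A)$ is surjective.

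Finally, let $\psi\in\Phi(G_1)$ satisfy $m(\psi,\pi_1)\neq0$. As $\pi_1$ is trivial on $N(\A)$, property (T) shows that the image of $\psi$ in $H^1(W_F,\hat N)$ is locally trivial. The group $\ker^1(W_F,\hat N)$ is dual to $\ker^1(F,N)=0$ by \cite[(4.2.2), Lemma 11.2.2]{Kot84}. So a conjugate of $\psi$ takes values in ${}^LG$. Thus the sums defining $m^\rig(\pi)$ and $m^\rig(\pi_1)$ have the same non-zero terms.
\end{proof}

We can now express the global pairing through the local isocrystal pairings of $G$ itself, without the Hasse principle.

\begin{cor} \label{cor:explicit}
Let $Z(G)$ be connected and let $G_1$ be as in Proposition \ref{pro:hasse}. Let $z_1$ be a basic cocycle of $\E^\iso$ in $G_1^*$ that lifts the inner twist, and let $z$ be its image in $G^*$. Given $s\in S_\varphi$, choose $t\in Z(\hat G_1)$ such that $st$ centralizes $\varphi_1$, and choose $t_v\in Z(\hat G)$ such that $st_v\in C_{\varphi_v}$. If $\pi_v\in\Pi_{\varphi_v}$ for all $v$, then
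\[ \<\pi,s\>_\varphi=\prod_v\kappa(z_{1,v})(t\,t_v^{-1})\cdot\<\pi_v,st_v\>_{z_v}. \]
\end{cor}
\begin{proof}
The group $G_1$ has connected center and satisfies the Hasse principle, so $z_1$ and $t$ exist. By Proposition \ref{pro:ext} and \eqref{eq:KT} the left side equals $\prod_v\<\pi_{1,v},st\>_{z_{1,v}}$. The element $tt_v^{-1}$ is central and commutes with $\varphi_{1,v}$, so it lies in $Z(\hat G_1)^{\Gamma_v}$. The factor at $v$ is thus $\kappa(z_{1,v})(tt_v^{-1})\<\pi_{1,v},st_v\>_{z_{1,v}}$. Now apply (F) to $p$.
\end{proof}

\subsection{Groups with disconnected center}

In this subsection $G_\der$ is simply connected and $G\subset\tilde G$ is adapted to $S$. We use the notation of \S\ref{sub:emb}.

\begin{lem} \label{lem:cent}
Let $\varphi$ be a discrete parameter for $G$ that is unramified outside $S$, and let $\tilde\varphi$ be a lift to $\tilde G$. Then $\cS_{\tilde\varphi}=\cS_\varphi$.
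\end{lem}
\begin{proof}
Two lifts differ by a central cocycle, so $\cS_{\tilde\varphi}$ does not depend on the lift. By Lemma \ref{lem:lift} we may thus assume that $\tilde\varphi$ is the image of a lift $\varphi_0$ of $\varphi$ to $G_0$. Let $s\in\cS_\varphi$, lift it to an element $s_0$ of the derived group of $\hat G_0$, and put
\[ a(x)=s_0\varphi_0(x)s_0^{-1}\varphi_0(x)^{-1}\in Z(\hat G_0)=\hat D_0. \]
We check that $\omega_a$ is trivial on each factor of \eqref{eq:U}. This is clear for $G_0(F)$. The image of $a$ in $\hat D$ is locally trivial because $s\in\cS_\varphi$, so $\omega_a$ is trivial on $G(\A)$. The values of $a$ lie in the derived group of $\hat G_0$, which maps trivially to $\hat T_0$, so $\omega_a$ is trivial on $T_0(\A)$. Let $x$ lie in the inertia group at $v\notin S$. Then $x$ acts trivially on $\hat G_0$ and $\varphi_0(x)\in\hat C\rtimes x$, so $a(x)=1$. Hence $\omega_a$ is trivial on $G_0(O_v)$.

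So the class of $a$ lies in $\Omega$. By Proposition \ref{pro:emb}(2) its image in $\hat{\tilde D}$ is locally trivial, which means that $s\in\cS_{\tilde\varphi}$.
\end{proof}

By Fact \ref{fct:char}, $\cX$ is the group of bounded classes in $H^1(W_F,\hat{\tilde D})$ whose image in $H^1(W_F,\hat D)$ is locally trivial, taken modulo $\ker^1(W_F,\hat{\tilde D})$. It therefore acts on $\Phi(\tilde G)$ by twisting.

\begin{lem} \label{lem:fib}
The map $\Phi(\tilde G)/\cX\to\Phi(G)$ is bijective. The group $\cX$ acts freely on the fiber over any $\varphi$ that is unramified outside $S$.
\end{lem}
\begin{proof}
Surjectivity is Lemma \ref{lem:lift}. Suppose that the images of $\tilde\varphi$ and $\tilde\varphi'$ are equivalent. After conjugating $\tilde\varphi$ we have $\varphi'=a\varphi$ with $a$ locally trivial, and $a$ is bounded because $\varphi$ and $\varphi'$ are. Then $\tilde\varphi$ and $\tilde\varphi'$ agree modulo the center. So $\tilde\varphi'=\tilde a\tilde\varphi$ for a bounded cocycle $\tilde a$ in $\hat{\tilde D}$ that lifts $a$, and $\tilde a$ defines an element of $\cX$. This proves injectivity.

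Suppose that $\tilde a\in\cX$ fixes the class of $\tilde\varphi$. After changing $\tilde a$ by a locally trivial cocycle we have $\mathrm{Ad}(g)\tilde\varphi=\tilde a\tilde\varphi$ for some $g$. The image of $\tilde a$ in $\hat D$ is locally trivial, so the image of $g$ in $\hat G_\ad$ lies in $\cS_\varphi$. By Lemma \ref{lem:cent} it lies in $\cS_{\tilde\varphi}$. Hence $\tilde a$ is locally trivial.
\end{proof}

\begin{pro} \label{pro:par}
If $\pi$ is spherical outside $S$, then
\[ m^\rig(\pi)=\sum_{\tilde\pi\bmod\cX}\frac{[\tilde\pi:\pi]}{|\cX(\tilde\pi)|}\,m^\rig(\tilde\pi). \]
\end{pro}
\begin{proof}
Give the pair $(\tilde\varphi,\tilde\pi)$, with $\tilde\varphi\in\Phi(\tilde G)$, the weight $[\tilde\pi:\pi]m(\tilde\varphi,\tilde\pi)\geq0$. By (T) the weight is invariant under the diagonal action of $\cX$. If it is non-zero, then $\pi_v\in\Pi_{\varphi_v}$ for all $v$ by (F), so $\varphi$ is unramified outside $S$ by (U). In that case $\tilde\varphi$ has trivial stabilizer in $\cX$ by Lemma \ref{lem:fib}. We sum the weights over the $\cX$-orbits of pairs in two ways.

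Group the orbits first by the orbit of $\tilde\pi$. The contribution of $\tilde\pi$ is a sum over $\Phi(\tilde G)/\cX(\tilde\pi)$. The finite group $\cX(\tilde\pi)$ acts freely on the $\tilde\varphi$ of non-zero weight, so this contribution is $[\tilde\pi:\pi]m^\rig(\tilde\pi)/|\cX(\tilde\pi)|$.

Now group them by the orbit of $\tilde\varphi$, that is, by $\varphi\in\Phi(G)$. If $\varphi$ is unramified outside $S$, then by Lemmas \ref{lem:func} and \ref{lem:cent} its contribution is
\[ \sum_{\tilde\pi}[\tilde\pi:\pi]\,m(\tilde\varphi,\tilde\pi)=|\cS_{\tilde\varphi}|^{-1}\sum_{s\in\cS_{\tilde\varphi}}\<\pi,s\>_\varphi=m(\varphi,\pi). \]
For every other $\varphi$ both the contribution and $m(\varphi,\pi)$ are zero.
\end{proof}

\subsection{Equivalence of the two multiplicity formulas}

\begin{thm} \label{thm:main}
Let $F$ be a number field and make the assumptions of \S\ref{sub:ass}. Fix an adjoint group $G_\ad$ over $F$. The following are equivalent.
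\begin{enumerate}
\item The isocrystal multiplicity formula holds for every group with adjoint group $G_\ad$ that has connected center, has simply connected derived group, and satisfies the Hasse principle.
\item The rigid multiplicity formula holds for every connected reductive group with adjoint group $G_\ad$.
\end{enumerate}
More precisely, given $G$ and a finite set of places $S$, there is a single group as in (1) whose isocrystal multiplicity formula implies $m(\pi)=m^\rig(\pi)$ for all tempered representations $\pi$ of $G(\A)$ that are spherical outside $S$.
\end{thm}
\begin{proof}
By \eqref{eq:KT}, (2) implies (1). Every $\pi$ is spherical outside a finite set, so it remains to prove the last assertion. We are free to enlarge $S$. Form the chain
\[ G\longleftarrow G'\hookrightarrow\tilde G\longleftarrow\tilde G_1, \]
where $G'$ is a $z$-extension of $G$, the embedding is adapted to $S$, and $\tilde G_1$ is given by Proposition \ref{pro:hasse}. The center of $\tilde G$ is connected, so $\tilde G_1$ is a group as in (1).

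Assume the isocrystal formula for $\tilde G_1$. By \eqref{eq:KT} the rigid formula holds for $\tilde G_1$. By Fact \ref{fct:mext} and Proposition \ref{pro:ext} it holds for $\tilde G$. Let $\pi'$ be the pull-back of $\pi$ to $G'(\A)$. Every unitary $\tilde\pi$ with $[\tilde\pi:\pi']\neq0$ is tempered, because $G'(F_v)Z(\tilde G)(F_v)$ has finite index in $\tilde G(F_v)$. Comparing Theorem \ref{thm:spec} with Proposition \ref{pro:par} term by term gives $m(\pi')=m^\rig(\pi')$. A second application of Fact \ref{fct:mext} and Proposition \ref{pro:ext} gives $m(\pi)=m^\rig(\pi)$.
\end{proof}

\begin{rem}
The passage from $\tilde G_1$ to $G$ applies equally to Arthur's formula for the whole discrete spectrum. One replaces $L_F$ by $L_F\times\mathrm{SU}(2)$, which has the same shape. One assumes that the local Arthur packets satisfy (U), (T), (F) and give characters of $\cS_\varphi$ by \eqref{eq:pair}, and one inserts Arthur's sign character into $m(\varphi,\pi)$. The value of that character at $s$ depends only on the action of $s$ and $\varphi$ on the Lie algebra of $\hat G_\ad$. It is therefore the same for all groups in the chain, and the proofs are unchanged.
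\end{rem}

\end{document}
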